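# Reconstructing Operator Spreading from Local Fluctuations at Optimal Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** A change in the variance of a local probe after a distant perturbation certifies that a squared commutator is nonzero, but does not give its value and can miss it entirely. Here, we turn this witness into a measurement and determine its cost. We first obtain the optimal bound between the two quantities. We then show that phase-modulated product inputs convert the bound into an identity, valid for arbitrary dynamics and every product reference state. For $N$ spins, the worst-case number of shots needed to reach accuracy $\epsilon$ with product inputs, forward evolution, and one probe spin is $3^N/\epsilon^2$ at infinite temperature and $5^N/\epsilon^2$ for pure product states, up to factors polynomial in $N$. The lower bounds include adaptive protocols. For short-range chains, the width of the light cone replaces $N$ in the upper bounds.

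## I. Introduction

Squared commutators, and the out-of-time-ordered correlators (OTOCs) they contain, measure how far a local operator has grown under many-body evolution [1]. Measuring them directly calls for an echo in which the dynamics runs backward [2]. Bernardo recently proposed a simpler diagnostic: perturb one spin, evolve forward, and record the change $\mathcal V$ in the variance of a distant spin [3]. The main result of that work is the bound $\mathcal V\le2\sqrt C$, where $C$ is the associated squared commutator. The bound has no converse, an exact relation was obtained only for one magnon, and the signal vanishes at infinite temperature.

Other forward-time methods recover an OTOC from many different inputs. Randomized initial states give the infinite-temperature OTOC and the operator size distribution [4,5]. Jin, He, and Chen recently obtained an identity for pure states that uses entangling string pulses [6]. These works do not establish a worst-case number of shots. Shadow-based estimators do have guarantees, but these grow at least as $4^N$ and require reading every spin [7,8]. In the other direction, Cotler, Schuster, and Mohseni proved an $\Omega(2^{N/4})$ lower bound for a broad class of time-ordered experiments [9]. Matching bounds are known when the echo is available [10]. To our knowledge, none were known for forward evolution with product inputs and a local probe.

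Here, we determine the optimal exponential cost in that setting. We introduce a modulation of the initial state for which the averaged differential variance is exactly proportional to $C$. It yields an estimator whose cost is a factor $3+2p$ per spin, where $p$ is the polarization of that spin in the reference state. We prove that the factor $3$ at infinite temperature and the factor $5$ for pure product states are optimal.

We also find the best possible form of the single-state bound of Ref. [3]. Three examples extend the one-magnon relation, show that the cost $3^N$ already arises for nearest-neighbor Hamiltonians, and exhibit a chain in which $\mathcal V$ misses the arriving operator for every product state.

## II. Operator Spreading and the Fluctuations of One State

Consider $N$ spins $1/2$ with an arbitrary evolution operator $U$ and a reference state $\rho_0$. Let $P_i$ be a unitary at site $i$, let $B_j$ be a Pauli operator at site $j\ne i$, and write $B_j(t)=U^\dagger B_jU$. With

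$$X=P_i^\dagger B_j(t)P_i-B_j(t),$$

we have $[B_j(t),P_i]=P_iX$. The squared commutator is therefore

$$C=\operatorname{Tr}\{\rho_0[B_j(t),P_i]^\dagger[B_j(t),P_i]\}=\operatorname{Tr}(\rho_0X^2)\le4. \tag{1}$$

Let $m_0,\Delta_0$ be the mean and standard deviation of the probe at time $t$ without the perturbation, and let $m_P,\Delta_P$ be their values with it. The differential variance of Ref. [3] is $\mathcal V=|\Delta_P^2-\Delta_0^2|$.

These four numbers confine $C$ from both sides:

$$(m_P-m_0)^2+(\Delta_P-\Delta_0)^2\le C\le(m_P-m_0)^2+(\Delta_P+\Delta_0)^2. \tag{2}$$

The left side has the form of Gelbrich's classical bound on transport distances [11]. Eliminating the means gives

$$\mathcal V\le\sqrt{C\,(1-C/4)}. \tag{3}$$

Both relations hold for every $\rho_0$, and also for unitary perturbations on several sites. They are derived in Sec. S1 of the Supplemental Material.

Equation (3) improves the bound $2\sqrt C$ by at least a factor of two, and equality occurs for every $C\in[0,4]$. It also shows that $\mathcal V$ must vanish when the commutator is maximal. Furthermore, every value in the interval (2) is attained, so no processing of these two probe distributions can narrow it. Determining $C$ in general requires more initial states.

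## III. Local Variance as a Measure of Operator Spreading

Let $\rho_0=\bigotimes_k\rho_k$ be a product state. Choose local axes so that $\rho_k=(\mathbb I+p_k\sigma^z_k)/2$, with $0\le p_k\le1$ and $\sigma^z|0\rangle=|0\rangle$. For a set $W$ of sites, which we call the window, define

$$\lambda_k=3+2p_k,\qquad \Lambda_W=\prod_{k\in W}\lambda_k. \tag{4}$$

A *setting* $\omega$ assigns one of four modes independently to each $k\in W$:

- **Frozen**, with probability $1/\lambda_k$. A bit $a_k$ is drawn from the populations of $\rho_k$ as part of the setting. Every shot prepares $|a_k\rangle$, and $\zeta_k=1$.
- **$x$-modulated**, with probability $(1-p_k)/\lambda_k$. Every shot draws a fresh uniform $\zeta_k\in\{\pm1\}$.
- **$y$-modulated**, with probability $(1-p_k)/\lambda_k$. Every shot draws a fresh uniform $\zeta_k\in\{\pm \mathrm i\}$.
- **Circular**, with probability $4p_k/\lambda_k$. Every shot draws a fresh uniform $\zeta_k\in\{\pm1,\pm \mathrm i\}$.

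In the last three modes the spin is prepared in $(|0\rangle+\zeta_k|1\rangle)/\sqrt2$. Spins outside $W$ are prepared in $\rho_k$.

Each shot also draws a fair sign $\tau$ and applies $P_i$ if $\tau=+1$. The system then evolves forward and $B_j$ is measured, with outcome $b=\pm1$. We record the demodulated outcome

$$y=\tau\,b\prod_{k\in W}\zeta_k. \tag{5}$$

Weighting outcomes by preparation signs is familiar from direct fidelity estimation [12], and averaging squared responses over inputs is the idea of Refs. [4,5]. The new element is the mixture of modes. Its probabilities make every component of $X$ contribute with exactly the weight it has in Eq. (1).

At a fixed setting, $y$ has mean $h_\omega$ and variance $(\Delta y)^2=1-|h_\omega|^2$. If the perturbation is switched off, the variance is $1$. The differential variance of the demodulated probe is thus $\mathcal V_\omega=|h_\omega|^2$. When $W$ contains all sites, its average over settings obeys the exact identity (Sec. S2)

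$$C=4\Lambda_W\,\overline{\mathcal V_\omega}. \tag{6}$$

No assumption is made about the dynamics, and $\rho_0$ may be the infinite-temperature state.

For a general window, put $C_W=4\Lambda_W\overline{\mathcal V_\omega}$. These quantities increase monotonically toward $C$:

$$(m_P-m_0)^2=C_\varnothing\le C_W\le C_{W'}\le C,\qquad W\subseteq W'. \tag{7}$$

Since $\mathcal V\le2|m_P-m_0|$, the bound of Ref. [3] follows from the empty window.

Locality makes the convergence fast. For a chain with bounded finite-range interactions, the Lieb–Robinson bound provides constants $a,v,\xi$ with the following property [13,14]. For every $d$, some operator $\tilde B$ supported within distance $d$ of $j$ satisfies $\|B_j(t)-\tilde B\|\le ae^{-(d-v|t|)/\xi}$. Taking this region as the window gives

$$0\le C-C_W\le4a^2e^{-2(d-v|t|)/\xi}. \tag{8}$$

A window of $2v|t|+\xi\ln(1/\epsilon)+O(1)$ sites therefore suffices for accuracy $\epsilon$, whatever the length of the chain.

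## IV. The Optimal Number of Shots

The average in Eq. (6) may come from many settings with weak signals or from a few with strong ones. Dividing the shots equally among settings cannot handle both cases efficiently. We instead sample on a logarithmic ladder of repetition numbers. For a window of $L\ge1$ sites and $0<\epsilon\le1$, this gives an unbiased, nonadaptive estimator of $C_W$ that uses

$$M=O\!\left(L^2\Lambda_W/\epsilon^2\right) \tag{9}$$

shots and has error at most $\epsilon$ with probability at least $2/3$ (Sec. S3). Grewal *et al.* solved the underlying classical problem, estimating the mean squared bias of a family of coins, in their work on state tomography [15]. We prove the unbiased, complex-valued version needed here.

To state optimality, call a protocol *local and forward* if each shot prepares a product state or a mixture of product states, applies $U$ once, and measures $B_j$. The input may depend on all earlier outcomes. Applying $P_i$ is allowed, because it preserves product states. Let $M^*(\epsilon)$ be the smallest number of shots with which such a protocol estimates $C$ within $\epsilon$, with probability at least $2/3$, for every $U$.

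Our main result is that there are universal constants $c,c',\epsilon_0>0$ such that, for $N\ge5$, a Pauli perturbation $P_i$, and $0<\epsilon\le\epsilon_0$,

$$\frac{c}{N\ln N}\,\frac{\lambda^N}{\epsilon^2}\le M^*(\epsilon)\le c'N^2\,\frac{\lambda^N}{\epsilon^2},\qquad
\lambda=\begin{cases}3,&\rho_0=\mathbb I/2^N,\\[2pt] 5,&\rho_0\text{ a pure product state}.\end{cases} \tag{10}$$

The upper bound is Eq. (9). The lower bound is proved in Sec. S4. It holds even if $U$ is promised to be one of two known unitaries.

Equation (10) reverses the ranking of reference states suggested by the single-state diagnostic. Polarized states can make a response easy to see, but their squared commutator is exponentially more expensive to determine in the worst case.

The difference comes from the restriction to unentangled inputs. If arbitrary inputs are allowed, with the same readout, then for every known $\rho_0$ and $0<\epsilon\le1$ the optimal number of shots lies between $2^{N-2}/100$ and $O(N^22^N/\epsilon^2)$ (Sec. S5). At fixed small $\epsilon$, and up to polynomial factors, the costs are:

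| Reference state | Product inputs | Arbitrary inputs |
|---|---|---|
| Infinite temperature | $3^N$ | $2^N$ |
| Pure product state | $5^N$ | $2^N$ |

## V. Examples

First suppose that the unperturbed probe does not fluctuate, so that $\Delta_0=0$ and $m_0=\pm1$. The interval (2) collapses to $C=2(1-m_0m_P)$, and hence

$$\Delta_P^2=C\,(1-C/4). \tag{11}$$

This applies to $B_j=\sigma_j^z$ whenever the reference state $|0\cdots0\rangle$ is an eigenstate of the Hamiltonian. The lattice is arbitrary, and the perturbation may create several interacting magnons. The one-magnon relation of Ref. [3] is a special case. There the perturbation is evolved instead of the probe, which for an eigenstate gives $C(-t)$. This equals $C(t)$ because the operators and the state are real.

Next consider the state-transfer chain [16] on $n$ sites,

$$H=\frac12\sum_{k=1}^{n-1}J_k(\sigma_k^x\sigma_{k+1}^x+\sigma_k^y\sigma_{k+1}^y),\qquad J_k=\frac{2\sqrt{k(n-k)}}{n}\le1, \tag{12}$$

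with probe $\sigma_1^x$ and perturbation $\sigma_n^z$. Introduce the fermions $f_k=\sigma_1^z\cdots\sigma_{k-1}^z(|0\rangle\langle1|)_k$. Their hopping matrix is $4S_x/n$, where $S_x$ is the spin matrix for spin $(n-1)/2$. Thus

$$\sigma_1^x(t)=\sum_k(u_kf_k+u_k^*f_k^\dagger),\qquad u_k=\big(e^{-4\mathrm itS_x/n}\big)_{1k},\qquad |u_n|=|\sin(2t/n)|^{n-1}.$$

The perturbation changes the sign of $f_n$ only. For every reference state we obtain

$$X=-2|u_n|\,\sigma_1^z\cdots\sigma_{n-1}^z\sigma_n^\phi,\qquad C=4\sin^{2n-2}(2t/n), \tag{13}$$

where $\sigma^\phi$ is a Pauli operator in the $xy$ plane. At $t_*=\pi n/4$, the evolved probe is the single string $\sigma_1^z\cdots\sigma_{n-1}^z\sigma_n^\phi$.

Take $N=n$ and suppose that the local spin axes at sites $2,\dots,N$ are unknown. In Sec. S5 we show that deciding whether $C=0$ or $C=4$ at time $t_*$ then requires

$$M>3^{N-2}/100 \tag{14}$$

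shots in any local and forward protocol, for every $\rho_0$. The base $3$ is therefore already necessary for static nearest-neighbor Hamiltonians at times linear in $N$.

Finally, replace each interior site of the chain (12) by three spins, so that $N=3n-4$. On each triple define

$$R=\frac{\sigma^x\sigma^x\sigma^x+\sigma^y\sigma^y\sigma^y+\sigma^z\sigma^z\sigma^z}{\sqrt3},\qquad R'=\frac{\sigma^x\sigma^x\sigma^x-\sigma^y\sigma^y\sigma^y}{\sqrt2}. \tag{15}$$

The three strings anticommute pairwise, so $R^2=R'^2=\mathbb I$ and $RR'=-R'R$. Any three Bloch vectors satisfy $\sum_\alpha|e_1^\alpha e_2^\alpha e_3^\alpha|\le1$. In every product state it follows that

$$|\langle R\rangle|\le1/\sqrt3,\qquad|\langle R'\rangle|\le1/\sqrt2. \tag{16}$$

Substitute $(R',\mathrm iR'R,R)$ for $(\sigma^x,\sigma^y,\sigma^z)$ at the interior sites. The Pauli algebra is preserved, and each term of $H$ acts on at most six consecutive spins. Equation (13) remains valid, with $n-2$ factors of $R$ in the string. For every product initial state and at all times,

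$$\mathcal V\le2|\langle X\rangle|\le4\cdot3^{-(N-2)/6}, \tag{17}$$

while $C$ rises from $0$ to $4$ in the ballistic time $t_*$. The agreement between variance and OTOC fronts found in the models of Ref. [3] is thus not a general property of short-range dynamics. Equation (6) still recovers $C$ in this chain.

## VI. Discussion and conclusions

We have shown that the fluctuations of one probe spin determine the squared commutator exactly once the product input is suitably modulated. The resulting protocol attains the optimal exponential cost and the optimal dependence on accuracy, both at infinite temperature and for pure product states. Without modulation, Eqs. (2) and (3) are the strongest possible relations.

Several questions remain open. For a uniform polarization $0<p<1$, our bounds only place the optimal base between $3$ and $3+2p$. The unitaries that force the base $5$ have not been shown to arise from short-range Hamiltonians at short times. Our lower bounds concern one probe read after the prescribed evolution, and do not cover readout of all spins, measurements at other times, or control during the evolution. We have also not optimized constants or treated noise, both of which matter for an implementation.

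## Data availability

This work is analytical. No data or software were generated.

---

# Supplemental Material

Sections S1 and S2 derive the single-state bounds and the exact identity. Section S3 constructs the estimator, and Sec. S4 proves the lower bound in Eq. (10). Section S5 treats the nearest-neighbor chain and entangled inputs. Throughout, $\|O\|$ is the operator norm and $\|O\|_0^2=\operatorname{Tr}(\rho_0O^\dagger O)$.

## S1. Optimal bounds for one initial state

Put $K_0=B_j(t)-m_0$ and $K_P=P_i^\dagger B_j(t)P_i-m_P$. Both have zero mean in $\rho_0$, with $\|K_0\|_0=\Delta_0$ and $\|K_P\|_0=\Delta_P$. Since $X=(m_P-m_0)\mathbb I+K_P-K_0$,

$$C=(m_P-m_0)^2+\|K_P-K_0\|_0^2. \tag{S1}$$

The triangle inequality for the seminorm $\|\cdot\|_0$ gives Eq. (2).

For a Pauli probe, write $(m_0,\Delta_0)=(\cos\alpha,\sin\alpha)$ and $(m_P,\Delta_P)=(\cos\beta,\sin\beta)$, with $\alpha,\beta\in[0,\pi]$. In terms of $F=1-C/2$, Eq. (2) reads

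$$\cos(\alpha+\beta)\le F\le\cos(\alpha-\beta).$$

The concave function $1-F^2=C(1-C/4)$ is smallest at an endpoint of this interval. Therefore

$$C(1-C/4)\ge\min_\pm\sin^2(\alpha\pm\beta)\ge\sin^2(\alpha+\beta)\sin^2(\alpha-\beta)=\mathcal V^2, \tag{S2}$$

which is Eq. (3).

For sharpness, let $U$ swap spins $i$ and $j$. Then $B_j(t)=\mathbf b\cdot\boldsymbol\sigma_i$ for a unit vector $\mathbf b$, and $P_i$ can rotate $\mathbf b$ to any unit vector $\mathbf b'$. If spin $i$ has unit Bloch vector $\mathbf e$, then

$$m_0=\mathbf e\cdot\mathbf b,\qquad m_P=\mathbf e\cdot\mathbf b',\qquad C=|\mathbf b'-\mathbf b|^2.$$

Rotating $\mathbf b'$ about $\mathbf e$ keeps both means fixed and sweeps the whole interval (2).

Moreover, $\mathcal V=|\mathbf e\cdot(\mathbf b'-\mathbf b)|\,|\mathbf e\cdot(\mathbf b'+\mathbf b)|$. The vectors $\mathbf b'\mp\mathbf b$ are orthogonal, with lengths $\sqrt C$ and $\sqrt{4-C}$. For $0<C<4$, choosing $\mathbf e$ along their angle bisector gives $\mathcal V=\frac12\sqrt{C(4-C)}$, which is equality in Eq. (3). For $C=0$ or $4$, both sides vanish.

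## S2. Exact relation between the differential variance and the squared commutator

Fix a setting. Let $Q_k$ be the average over shots of $\zeta_k$ times the density matrix prepared at site $k$. In the frozen mode, $Q_k=|a_k\rangle\langle a_k|$. In the other modes $\zeta_k$ has zero mean, so

$$Q_k=\tfrac12\big(|0\rangle\langle1|+s\,|1\rangle\langle0|\big),\qquad s=\mathbb E\zeta_k^2.$$

Here $s=1,-1,0$ for the $x$, $y$, and circular modes, respectively.

For an input $\varrho$, the mean of $\tau b$ is $\frac12\operatorname{Tr}(\varrho X)$. The phases at different sites are independent, and hence

$$h_\omega=\tfrac12\operatorname{Tr}\Big[\Big(\bigotimes_{k\in W}Q_k\Big)X_W\Big],\qquad X_W=\operatorname{Tr}_{\bar W}(\rho_{\bar W}X), \tag{S3}$$

where $\rho_{\bar W}$ is the reference state outside the window.

Let $O$ be any complex $2\times2$ matrix, and drop the site index. Averaging over the modes gives

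$$\begin{aligned}
\lambda\,\overline{|\operatorname{Tr}QO|^2}
&=\frac{1+p}2|O_{00}|^2+\frac{1-p}2|O_{11}|^2+\frac{1-p}4\sum_\pm|O_{10}\pm O_{01}|^2+p|O_{10}|^2\\
&=\frac{1+p}2\big(|O_{00}|^2+|O_{10}|^2\big)+\frac{1-p}2\big(|O_{01}|^2+|O_{11}|^2\big)\\
&=\operatorname{Tr}(\rho\,O^\dagger O).
\end{aligned} \tag{S4}$$

A sesquilinear form is determined by its diagonal, so

$$\lambda\,\overline{(\operatorname{Tr}QO)^*\operatorname{Tr}QO'}=\operatorname{Tr}(\rho\,O^\dagger O')$$

for all $O,O'$. Because the modes are independent, this relation multiplies over sites for tensor-product operators. It extends by sesquilinearity to all operators on $W$. Applying it to Eq. (S3) gives

$$C_W=4\Lambda_W\overline{|h_\omega|^2}=\|X_W\|_0^2. \tag{S5}$$

For the full window $X_W=X$, which proves Eq. (6). For the empty window $X_W=m_P-m_0$.

If $O$ is supported in $W$, the product form of $\rho_0$ implies $\operatorname{Tr}[\rho_0O^\dagger(X-X_W)]=0$. Consequently,

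$$\|X-O\|_0^2=\|X-X_W\|_0^2+\|X_W-O\|_0^2.$$

Setting $O=0$, and separately minimizing over $O$, we find

$$C-C_W=\min_{O\text{ supported in }W}\|X-O\|_0^2. \tag{S6}$$

The minimum is nonnegative and cannot increase when $W$ grows. This proves Eq. (7).

For Eq. (8), take $O=P_i^\dagger\tilde BP_i-\tilde B$. This operator is supported in $W$ if $i\in W$ and vanishes otherwise. It satisfies $\|X-O\|\le2\|B_j(t)-\tilde B\|$, and Eq. (S6) gives the claim.

## S3. Estimation of the averaged differential variance

We use only the following facts. Shots at a fixed setting are independent and identically distributed, with $|y|\le1$ and mean $h=h_\omega$. The target $\mu=\overline{|h|^2}$ satisfies $\mu\le1/\Lambda$ for a known $\Lambda\ge2$. In our application $\Lambda=\Lambda_W$, and this inequality follows from $C_W\le4$.

### A. The estimator

Set $q=\lceil\log_2\Lambda\rceil$ and $r=12(2q+5)$. For $0\le k<q$, *test $k$* takes $r2^k$ fresh shots and fires if their mean satisfies $|\bar y|^2>2^{-k}$. Test $q$ takes no shots and always fires.

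A trial at level $\ell\in\{0,\dots,q\}$ draws a new setting and runs tests $0,\dots,\ell$ on it. It also takes two further batches of $2^\ell$ shots, with means $y'$ and $y''$. Its output is

$$Z_\ell=\begin{cases}\operatorname{Re}(y'^*y''),&\text{if test }\ell\text{ is the first to fire},\\0,&\text{otherwise}.\end{cases}$$

Given an integer $K\ge1$, average $K2^{q-\ell}$ independent trials at each level, and let $\hat\mu$ be the sum of these averages.

Let $w_\ell(\omega)$ be the probability that test $\ell$ is the first to fire. Then $\mathbb E[Z_\ell|\omega]=w_\ell|h|^2$ and $\sum_\ell w_\ell=1$, so $\mathbb E\hat\mu=\mu$.

All shots can be scheduled in advance. A trial uses at most $(r+1)2^{\ell+1}$ of them, so the total is

$$M\le2K2^q(q+1)(r+1)=O(K\Lambda\log^2\Lambda). \tag{S7}$$

### B. Variance

Apply Hoeffding's inequality to the real and imaginary parts of the mean in test $k<q$. This gives

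$$\Pr\big(|\bar y-h|\ge\tfrac12\,2^{-k/2}\big)\le4e^{-r/16}=:\delta\le4^{-q}/8. \tag{S8}$$

The test therefore fires with probability at most $\delta$ if $2^k|h|^2\le1/4$. It fails to fire with probability at most $\delta$ if $2^k|h|^2\ge9/4$.

Put $z=2^\ell|h|^2$. Independence of the batches and the tests gives

$$\mathbb E[Z_\ell^2|\omega]\le w_\ell(|h|^2+2^{-\ell})^2=w_\ell\,4^{-\ell}(1+z)^2\le4w_\ell.$$

There are four cases.

1. If $1/4\le z\le9/2$, then $(1+z)^2\le7z$, and the second moment is at most $7\cdot2^{-\ell}w_\ell|h|^2$.
2. If $z>9/2$, then $\ell\ge1$ and $2^{\ell-1}|h|^2>9/4$. Test $\ell-1$ must fail to fire, so $w_\ell\le\delta$.
3. If $z<1/4$ and $\ell<q$, test $\ell$ must fire, so $w_\ell\le\delta$.
4. If $z<1/4$ and $\ell=q$, the second moment is at most $2\cdot4^{-q}$.

Average over settings and sum over levels, using $\sum_\ell w_\ell=1$ and $\sum_\ell2^{\ell-q}\le2$. The result is

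$$\operatorname{Var}\hat\mu\le\sum_{\ell=0}^q\frac{\mathbb EZ_\ell^2}{K2^{q-\ell}}\le\frac{7\cdot2^{-q}\mu+8\delta+2\cdot4^{-q}}K\le\frac{10}{K\Lambda^2}. \tag{S9}$$

Thus $4\Lambda\hat\mu$ is unbiased for $C_W$ and has variance at most $160/K$. With $K=\lceil480/\epsilon^2\rceil$, Chebyshev's inequality bounds the probability of an error larger than $\epsilon$ by $1/3$. Since $\Lambda_W\le5^L$, Eq. (S7) gives Eq. (9).

## S4. Lower bound for product inputs

A protocol that prepares a mixture of product states can be simulated by sampling a pure component. It therefore suffices to consider pure product inputs. For Hermitian $O$, let $\|O\|_{\rm prod}$ be the largest value of $|\langle\psi|O|\psi\rangle|$ over such states.

### A. An operator that product states barely detect

Let $\rho=\rho_1^{\otimes n}$ with $n\ge1$. We treat together the cases $\rho_1=\mathbb I/2$, $\lambda=3$, and $\rho_1=|0\rangle\langle0|$, $\lambda=5$. Any pure product state takes the latter form in suitable local axes. We show that there is a Hermitian $D$ on $n$ spins with

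$$\|D\|\le1,\qquad\operatorname{Tr}(\rho D^2)\ge\kappa_0,\qquad\|D\|_{\rm prod}^2\le c_0\,n\ln(n+1)\,\lambda^{-n}, \tag{S10}$$

where $\kappa_0,c_0>0$ are universal. For $\lambda=3$, the construction follows the use of random tensors in estimates of the separable ball [17].

Define the single-spin families

$$\mathcal E=\{\sigma^x,\sigma^y,\sigma^z\}\quad(\lambda=3),\qquad\mathcal E=\{\sigma^z,\ \sigma^x-\mathrm i\sigma^y\}\quad(\lambda=5).$$

Using $\sigma^x-\mathrm i\sigma^y=2|1\rangle\langle0|$, one checks three properties in both cases:

(a) $\sum_{E\in\mathcal E}|\langle E\rangle|^2=1$ in every pure state.

(b) $\sum_EE^\dagger E\le\lambda\mathbb I$, $\sum_EEE^\dagger\le\lambda\mathbb I$, and $\operatorname{Tr}(\rho_1\sum_EE^\dagger E)=\lambda$.

(c) The members of $\mathcal E$ are Hilbert–Schmidt orthogonal, with $\operatorname{Tr}E^\dagger E\le\lambda-1$.

Let $E_\alpha$ run over the $n$-fold tensor products of members of $\mathcal E$. Let $g_\alpha$ be independent circular complex Gaussians with $\mathbb E|g_\alpha|^2=1$, and set

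$$A=\lambda^{-n/2}\sum_\alpha\big(g_\alpha E_\alpha+g_\alpha^*E_\alpha^\dagger\big). \tag{S11}$$

Then $\mathbb EA^2=\lambda^{-n}\sum_\alpha(E_\alpha^\dagger E_\alpha+E_\alpha E_\alpha^\dagger)$. By (b), $\|\mathbb EA^2\|\le2$ and $\mathbb E\operatorname{Tr}(\rho A^2)\ge1$.

*Operator norm.* We use Theorem 1.2 of Bandeira, Boedihardjo, and van Handel, together with the bound on the free norm stated there [18]. Every centered Hermitian $d\times d$ matrix $A$ with jointly Gaussian entries satisfies

$$\mathbb E\|A\|\le2\sigma_A+c_B\sqrt{\sigma_Av_A}\,(\ln d)^{3/4}. \tag{S12}$$

Here $c_B$ is universal, $\sigma_A^2=\|\mathbb EA^2\|$, and $v_A^2=\sup\{\mathbb E|\operatorname{Tr}AO|^2:\operatorname{Tr}O^\dagger O\le1\}$.

For such $O$, property (c) and Bessel's inequality give

$$\mathbb E|\operatorname{Tr}AO|^2=\lambda^{-n}\sum_\alpha\big(|\operatorname{Tr}E_\alpha O|^2+|\operatorname{Tr}E_\alpha^\dagger O|^2\big)\le2(1-1/\lambda)^n\le2(4/5)^n.$$

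Since $d=2^n$ and $n^{3/4}(4/5)^{n/4}$ is bounded, $\mathbb E\|A\|\le c_1$ for a universal $c_1$.

*Product states.* By (a), $\langle\psi|A|\psi\rangle$ is a centered real Gaussian of variance $2\lambda^{-n}$ for every pure product state. Choose a Euclidean $1/(2n)$-net of the Bloch sphere with at most $(4n+1)^3$ points, and let $\mathcal N$ be the set of product states built from it.

Two pure spin states with Bloch vectors $\mathbf e,\mathbf e'$ differ by $|\mathbf e-\mathbf e'|/2$ times a difference of two rank-one projectors. Moving one spin to the net therefore changes $\langle A\rangle$ by at most $\|A\|_{\rm prod}/(2n)$. Moving all $n$ spins shows that $\|A\|_{\rm prod}\le2\max_{\mathcal N}|\langle A\rangle|$. The standard bound on a maximum of Gaussians then gives

$$\mathbb E\|A\|_{\rm prod}\le4\lambda^{-n/2}\sqrt{\ln[2(4n+1)^{3n}]}=:\eta_n. \tag{S13}$$

*Weight in the reference state.* The variable $Y=\operatorname{Tr}(\rho A^2)$ is a nonnegative quadratic form in real Gaussians, so $\mathbb EY^2\le3(\mathbb EY)^2$. Since $\mathbb EY\ge1$, the Paley–Zygmund inequality gives $\Pr(Y\ge1/2)\ge1/12$.

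By Markov's inequality, each of the events $\|A\|>30c_1$ and $\|A\|_{\rm prod}>30\eta_n$ has probability at most $1/30$. Because $1/12>2/30$, some realization has $Y\ge1/2$ and avoids both events. For that realization, $D=A/(30c_1)$ satisfies Eq. (S10).

### B. Two evolutions that are hard to distinguish

Divide the system into site $i$, three other spins carrying the operators $R,R'$ of Eq. (15), and the remaining $n=N-4$ spins carrying $D$. Let $P_i'$ be a Pauli operator at site $i$ that anticommutes with $P_i$. Define

$$G_\theta=\cos\theta\,P_i+\sin\theta\,P_i',\qquad O_\theta=R\otimes\sqrt{\mathbb I-D^2}\otimes\mathbb I+R'\otimes D\otimes G_\theta. \tag{S14}$$

The two terms of $O_\theta$ anticommute, and their squares add to $\mathbb I$. Hence $O_\theta$ is a traceless Hermitian involution. It has the same spectrum as $B_j$, including multiplicities, so $O_\theta=U_\theta^\dagger B_jU_\theta$ for some unitary $U_\theta$.

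For this evolution $X=-2\sin\theta\,R'\otimes D\otimes P_i'$. Therefore

$$C_\theta=4\kappa\sin^2\theta,\qquad\kappa=\operatorname{Tr}(\rho D^2)\ge\kappa_0.$$

Take $\epsilon\le\epsilon_0:=\kappa_0$. Choose $\vartheta\in[0,\pi/4]$ with $\sin2\vartheta=3\epsilon/(4\kappa)$, and put $\theta_\pm=\pi/4\pm\vartheta$. Then

$$C_{\theta_+}-C_{\theta_-}=4\kappa\sin2\vartheta=3\epsilon.$$

An estimate within $\epsilon$ identifies which of the two evolutions was applied.

For a pure product input, the mean of the probe is

$$m_\pm=\langle R\rangle\big\langle\sqrt{\mathbb I-D^2}\big\rangle+\langle R'\rangle\langle D\rangle\langle G_{\theta_\pm}\rangle.$$

We have $\langle\sqrt{\mathbb I-D^2}\rangle^2+\langle D\rangle^2\le1$. Equation (16) and the Cauchy–Schwarz inequality thus give $m_\pm^2\le5/6$. Also, $\|G_{\theta_+}-G_{\theta_-}\|=2\sin\vartheta$, so

$$(m_+-m_-)^2\le2\|D\|_{\rm prod}^2\sin^2\vartheta\le\|D\|_{\rm prod}^2\sin^22\vartheta.$$

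The relative entropy between the two outcome distributions is at most their $\chi^2$ divergence,

$$\frac{(m_+-m_-)^2}{1-m_-^2}\le6\|D\|_{\rm prod}^2\sin^22\vartheta\le\frac{4\epsilon^2\|D\|_{\rm prod}^2}{\kappa^2}. \tag{S15}$$

This bound is uniform in the input, and the protocol selects inputs by the same rule under both hypotheses. By the chain rule, the relative entropy between the complete records of $M$ shots is at most $M$ times the right side of Eq. (S15).

Success probability $2/3$ under both hypotheses requires total variation distance at least $1/3$. By Pinsker's inequality, the relative entropy must then be at least $2/9$. It follows that

$$M\ge\frac{\kappa_0^2}{18\,\epsilon^2\|D\|_{\rm prod}^2}\ge\frac{\kappa_0^2\,\lambda^{N-4}}{18c_0\,\epsilon^2N\ln N}. \tag{S16}$$

This completes the proof of Eq. (10).

## S5. Nearest-neighbor chains and entangled inputs

### A. A hidden string

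The following argument adapts the hidden-Pauli method of Ref. [19] to a single probe. Consider evolutions for which

$$B_j(t)=\sigma_j^z\otimes S\otimes G,\qquad G\in\{P_i,P_i'\}, \tag{S17}$$

where $S$ is a random Pauli string on the other $N-2$ spins. For every $\rho_0$, the two choices of $G$ give $C=0$ and $C=4$. Suppose that, for both choices, the probe mean $m_S$ satisfies $\mathbb E_Sm_S^2\le\nu$ on every allowed input. We show that distinguishing them with probability $2/3$ requires $M>1/(100\nu)$.

Fix $G$ and put $x=M\nu$. We compare three distributions of the record of inputs and outcomes. The true distribution is $\mathsf P_S$. Under $\mathsf P_0$, every outcome is a fair sign. Under $\tilde{\mathsf P}_S$, the outcome has mean $m_S$ when $|m_S|\le1/2$ and is a fair sign otherwise.

For $|m|\le1/2$, the relative entropy of a fair sign with respect to a sign of mean $m$ is $-\frac12\ln(1-m^2)\le\frac23m^2$. Under $\mathsf P_0$ the inputs are independent of $S$. The chain rule, Pinsker's inequality, and Jensen's inequality therefore give

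$$\mathbb E_S\,d_{\rm TV}(\mathsf P_0,\tilde{\mathsf P}_S)\le\sqrt{x/3}.$$

Let $\mathcal B_S$ be the event that some input has $|m_S|>1/2$. Markov's inequality and a union bound give $\mathbb E_S\mathsf P_0(\mathcal B_S)\le4x$. The distributions $\mathsf P_S$ and $\tilde{\mathsf P}_S$ agree outside $\mathcal B_S$, so

$$d_{\rm TV}(\mathsf P_S,\tilde{\mathsf P}_S)\le\tilde{\mathsf P}_S(\mathcal B_S)\le\mathsf P_0(\mathcal B_S)+d_{\rm TV}(\mathsf P_0,\tilde{\mathsf P}_S).$$

Combining these estimates yields

$$\mathbb E_S\,d_{\rm TV}(\mathsf P_S,\mathsf P_0)\le4x+2\sqrt{x/3}. \tag{S18}$$

The distribution $\mathsf P_0$ does not depend on $G$. After averaging over $S$, the records for the two choices of $G$ are thus within distance $8x+4\sqrt{x/3}$. This is less than $1/3$ for $x\le1/100$, which proves the claim.

### B. The state-transfer chain

Conjugate the Hamiltonian (12) by single-spin unitaries at sites $2,\dots,N$. It remains a static nearest-neighbor Hamiltonian, and the probe $\sigma_1^x$ is unchanged. At $t_*$, these conjugations realize Eq. (S17) for both choices of $G$ and every $S\in\{\sigma^x,\sigma^y,\sigma^z\}^{\otimes(N-2)}$.

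Take $S$ uniform in this set. Each Bloch vector of a pure product input has unit length, so $\mathbb E_Sm_S^2\le3^{-(N-2)}$. Equation (14) follows from part A.

### C. Arbitrary inputs

For the lower bound, let $S$ be uniform over all $4^{N-2}$ Pauli strings, with identity factors allowed. Each operator (S17) is a traceless Hermitian involution and so arises from some $U$.

For an input $\varrho$, put $\Gamma=\operatorname{Tr}_{i,j}(\sigma_j^zG\varrho)$. This operator is Hermitian with trace norm at most $1$, and $m_S=\operatorname{Tr}(S\Gamma)$. Parseval's identity gives

$$\mathbb E_Sm_S^2=2^{-(N-2)}\operatorname{Tr}\Gamma^2\le2^{-(N-2)}.$$

Part A then implies $M>2^{N-2}/100$.

For the upper bound we sum squared matrix elements, in the spirit of Refs. [4,6]. Diagonalize $\rho_0=\sum_a\pi_a|a\rangle\langle a|$ in a complete orthonormal basis. Draw the setting $(a,a')$ with probability $\pi_a2^{-N}$.

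If $a\ne a'$, each shot prepares $(|a\rangle+\zeta|a'\rangle)/\sqrt2$ with $\zeta$ uniform in $\{\pm1,\pm\mathrm i\}$ and records $y=\tau b\zeta$. If $a=a'$, it prepares $|a\rangle$ and records $y=\tau b/2$. In both cases $h=\langle a'|X|a\rangle/4$. Hence

$$C=4\Lambda\,\overline{|h|^2},\qquad\Lambda=2^{N+2},$$

and Sec. S3 gives an estimator that uses $O(N^22^N/\epsilon^2)$ shots.
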